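\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}\newcommand{\dd}{\mathfrak d}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Cubic fields, ideal class groups and elliptic curves with one bad prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field. For $K=\Q(i)$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-7})$ and infinitely many other $K$, we prove that for a positive proportion of the primes $\p$ of $K$, no elliptic curve over $K$ has good reduction outside $\p$. The result is unconditional. A descent attaches to such a curve a cubic extension of $K$ with prescribed behaviour at $2$, and a sieve shows that there are fewer of these extensions than there are primes.
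\end{abstract}
\maketitle

\section*{Introduction}
Given a number field $K$ and a finite set of its primes, Shafarevich's theorem says that only finitely many elliptic curves over $K$ have good reduction outside that set. The question of when there are none begins with Tate, who showed that no elliptic curve over $\Q$ has good reduction everywhere. Setzer \cite{se2} and Stroeker \cite{st} took this up over imaginary quadratic fields. The next case is that of one bad prime. It was studied over $\Q$ by Setzer \cite{se1}, Brumer--Kramer \cite{bk} and Edixhoven--de Groot--Top \cite{egt}, and over the imaginary quadratic fields of class number one by Cremona--Pacetti \cite{cp}.

One expects that most primes $\p$ support no curve at all. However, the classical criteria for non-existence ask that several class numbers depending on $\p$ be prime to $3$, and this has to be checked one prime at a time. Over $\Q$, Howe--Joshi \cite{hj} bound the density of prime conductors assuming a strong form of the Cohen--Lenstra heuristics. Recently, Chan--Koymans \cite{ck} have counted elliptic curves over $\Q$ by discriminant assuming the $abc$ conjecture, a claimed proof of which is still being examined (see \cite[\S1.6]{ba}). For the fields of \cite{cp}, we know of no earlier unconditional proof that even infinitely many primes support no curve. Our goal is to prove this, with positive density, for $\Q(i)$ and for an infinite class of other fields.

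Let $K=\Q(\sqrt{-d})$ with $d\ge1$ square-free, and let $h$ be its class number. Put $\varepsilon=i$ if $d=1$ and $\varepsilon=-1$ otherwise, and set $K'=K(\sqrt\varepsilon)$. For a number field $F$, let $Cl_S(F)$ be its class group modulo the classes of the primes above $2$. We call $K$ \emph{suitable} if the following hold:
\begin{itemize}
\item[(H1)] $d=1$ or $d\equiv 2,6,7\pmod 8$, and neither $3$ nor $65$ divides $d$;
\item[(H2)] the class group of $K$ has no element of order $4$;
\item[(H3)] the order of $Cl_S(K')$ is prime to $3$.
\end{itemize}

\begin{theorem}[Theorem \ref{main} and Proposition \ref{many}]
Let $K$ be suitable. The primes $\p$ of $K$ for which no elliptic curve over $K$ has good reduction outside $\p$ have lower density at least $\frac1{72h}$ if $2$ ramifies in $K$, and at least $\frac7{432h}$ if $2$ splits. The fields $\Q(i)$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{-7})$ are suitable, and there are infinitely many suitable fields. \qed
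\end{theorem}

For the Gaussian field, Theorem \ref{main} reads as follows.

\begin{corollary}
For at least $1/9$ of the Gaussian primes $\pi\equiv1\pmod{(1+i)^5}$ of norm $\equiv2\pmod3$, there is no elliptic curve over $\Z[i][1/\pi]$. \qed
\end{corollary}

We describe the method. The invariants $(c_4,c_6)$ of a curve $E$ of discriminant $\Delta$ give a point on the Mordell curve $Y^2=X^3-1728\Delta$. Descent by the $3$-isogeny of the Mordell curve sends this point to the cubic algebra of the $2$-division polynomial of $E$. The link between that algebra and the class group of $K(\sqrt\Delta)$ is the one used in \cite{se1,bk}. We do not try to determine these class groups. Instead, we bound the total number of cubic fields that can occur as $\p$ varies, by Selberg's sieve. This idea is due to Belabas--Fouvry \cite{bf}, who used it to show that a positive proportion of real quadratic fields of prime discriminant have class number prime to $3$.

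The sieve loses a factor $4$, so the expected number of cubic fields per prime must be less than $1/4$. There are two possible discriminants for each $\p$, and each contributes $1/6$, in accordance with Datskovsky--Wright \cite{dw}. This is too much. The saving comes from the local theory at $2$: if $\Delta$ is a square at a prime above $2$, then that prime splits completely in the cubic field. For $\p$ in a well-chosen set of ray classes, this reduces the expected number to at most $\frac1{18}+\frac16=\frac29$. The same choice of $\p$ rules out cubic fields when $\Delta$ has even valuation. Thus all reduction types at $\p$ are treated together, and no use is made of modularity.

The method has its limits. It does not give density one. It also does not give the statement over $\Q$, or over the fields in which $2$ is inert, where the expected number of cubic fields is too large.

In \S\ref{setup} we fix the set of primes to be used and recall the correspondence between cubic rings and binary cubic forms. The sieve is carried out in \S\ref{ant}. Section \ref{descent} contains the descent, first locally and then globally. In \S\ref{appl} we deal with curves having a point of order $2$, prove the main theorem, and show that there are infinitely many suitable fields. Some examples are listed in Table \ref{tab}.

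\section{The Basic Set-up}\label{setup}
Until \S\ref{infinite}, $K$ is a fixed suitable field, and implied constants may depend on it.

\noindent{\bf Notation:}
\begin{itemize}
\item $\OO$ is the ring of integers of $K$, $d_K$ is its discriminant and $w=|\OO^*|$. Note that $\varepsilon$ generates $\OO^*$.
\item $N$ is the absolute norm, and $N(z)=|z|^2$ for $z\in\C$. For a prime $\q$ we write $q=N\q$.
\item $v$ denotes a prime of $K$ above $2$, and also its normalized valuation. There are $s\in\{1,2\}$ of these. By (H1), each has residue field $\F_2$ and ramifies in $K'$.
\item $\kappa$ is the residue of $\zeta_K$ at $1$.
\item Haar measures give each $\OO_\q$ mass $1$ and give $\OO\subset\C$ covolume $1$. By the class number formula, $\{z\in\C: N(z)\le B\}$ then has measure $w\kappa B/h$.
\end{itemize}

\begin{defn}
A prime element $\pi\in\OO$ is \emph{admissible} if $\pi\in\OO_v^{*2}$ for every $v\mid2$ and $N\pi\equiv2\pmod3$. Let $P(X)$ be the number of admissible $\pi$ with $N\pi\le X$.
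\end{defn}

These are conditions modulo $24$. We have $\prod_v[\OO_v^*:\OO_v^{*2}]=2^{s+2}$. As $3\nmid d$, the norm $(\OO/3\OO)^*\to\F_3^*$ is onto. So the prime ideal theorem for ray classes gives
\begin{equation}\label{PX}
P(X)\sim\frac{w}{2^{s+3}h}\,\frac X{\log X}.
\end{equation}
Since $\varepsilon$ is not a square in $K_v$, an ideal with an admissible generator has exactly $w/2$ of them. These ideals therefore have density $1/(2^{s+2}h)$ among all prime ideals.

For a ring $A$, let $V(A)$ be the module of forms $f=f_0x^3+f_1x^2y+f_2xy^2+f_3y^3$, with discriminant
$$D(f)=f_1^2f_2^2-4f_0f_2^3-4f_1^3f_3-27f_0^2f_3^2+18f_0f_1f_2f_3.$$
The group $\GL_2(A)$ acts by $(gf)(x,y)=\det(g)^{-1}f((x,y)g)$, and $D(gf)=\det(g)^2D(f)$. Put $\Gamma=\SL_2(\OO)$ and $f^*=xy(x+y)$, so that $D(f^*)=1$. We use the Delone--Faddeev correspondence in the following form.

\begin{proposition}[{\cite[\S4]{ggs}, \cite[\S5]{po}}]\label{DF}
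There is a $\GL_2(A)$-equivariant bijection, compatible with base change, between $V(A)$ and the isomorphism classes of cubic $A$-algebras $R$ equipped with a basis of $R/A$. It preserves discriminants, and the stabilizer of a form is $\mathrm{Aut}_A(R)$. Over a field, $R$ is a field if and only if the form is irreducible. \qed
\end{proposition}

\section{Some analytic number theory}\label{ant}
In this section we bound the number of cubic forms whose discriminant is a fixed multiple of an admissible prime. Fix $u\in\{1,\varepsilon\}$ and put
$$\begin{array}{llll}
R_{u,v}=\OO_v\times\OO_v\times\OO_v, & c_u=1, & m_u=6, &\text{if }u=1,\\[2pt]
R_{u,v}=\OO_v\times\OO_v[\sqrt\varepsilon], & c_u=4\varepsilon, & m_u=2, &\text{if }u=\varepsilon.
\end{array}$$
Thus $R_{u,v}$ has discriminant $c_u$ and has $m_u$ automorphisms.

\begin{defn}
Let $\mathcal A_u$ be the set of $f\in V(\OO)$ whose cubic ring over $\OO_v$ is isomorphic to $R_{u,v}$ for every $v\mid2$, and which satisfy $N(D(f)/c_u)\equiv2\pmod3$. For $0<\eta<1$, let $B_u(X,\eta)$ be the set of $\Gamma$-orbits of irreducible $f\in\mathcal A_u$ such that $D(f)=c_u\pi$ with $\pi$ admissible and $\eta X<N\pi\le X$.
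\end{defn}

The cubic field of such an $f$ is not Galois over $K$, so $f$ has trivial stabilizer. Throughout this section $Y=X^{1/8}$.

\begin{lemma}\label{volumes}
\begin{enumerate}
\item For odd $\q$, the proportion $\rho(\q)$ of $f\in V(\OO/\q)$ with $D(f)=0$ satisfies $1-\rho(\q)=(1-q^{-1})(1-q^{-2})$.
\item The set $\mathcal A_u$ is a union of residue classes modulo some power $m$ of $6$. Its density is
$$\mu_u=\frac1{2N(c_u)m_u^s}\prod_{\q\mid6}(1-q^{-1})(1-q^{-2}).$$
\item The quotient $\Gamma\backslash\{f\in V(\C):0<N(D(f)/c_u)\le B\}$ has measure
$$\frac{\zeta_K(2)N(c_u)}{12}\cdot\frac{w\kappa B}h.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The three \'etale cubic algebras over $\F_q$ have $6$, $3$ and $2$ automorphisms, and only the last has non-square discriminant. So $\frac12|\GL_2(\F_q)|$ forms have non-zero square discriminant, and as many have non-square discriminant. This gives (1). It also shows that $D$ takes all non-zero values equally often.

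Next we claim that the map $g\mapsto gf$ has constant Jacobian $\pm D(f)$ with respect to the matrix entries. Indeed, $g$ acts with determinant $\det(g)^2$ both on $V$ and, on either side, on $2\times2$ matrices. So it is enough to take $g=1$ and $f=f^*$. There the four elementary matrices go to $(0,1,0,0)$, $(0,0,1,0)$, $(0,0,2,1)$ and $(1,2,0,0)$, and the determinant is $\pm1$.

The forms over $\OO_v$ with ring $R_{u,v}$ make up one $\GL_2(\OO_v)$-orbit. By the claim, it is open and compact, of measure $|c_u|_v\,m_u^{-1}(1-\frac12)(1-\frac14)$. By the first paragraph, the condition at $3$ has density $\frac12\prod_{\q\mid3}(1-q^{-1})(1-q^{-2})$. This gives (2).

The map $g\mapsto gf^*$ from $\GL_2(\C)$ onto $\{D\ne0\}$ is six-to-one and locally measure preserving. Write $g=g_1\diag(z,1)$ with $g_1\in\SL_2(\C)$. Then $D(gf^*)=z^2$, and the additive measure on $g$ is $N(z)\,dg_1\,dz$, where $dg_1$ comes from an invariant volume form of $\SL_2$ over $\Z$. As $\SL_2$ has Tamagawa number $1$ and satisfies strong approximation, $\Gamma\backslash\SL_2(\C)$ has volume $\zeta_K(2)$ (see \cite{we}). The group $\Gamma$ acts freely on $V(\C)$ outside a null set. So the measure in (3) is
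$$\frac{\zeta_K(2)}6\int_{N(z)^2\le BN(c_u)}N(z)\,dz=\frac{\zeta_K(2)}6\cdot\frac{w\kappa}h\cdot\frac{BN(c_u)}2.\qedhere$$
\end{proof}

Extend $\rho$ multiplicatively to square-free ideals. We now show that $D$ has level of distribution $1/2$. Over $\Q$ this is due to Taniguchi--Thorne \cite{tt}, and we follow their argument.

\begin{proposition}\label{level}
Let $\Psi$ be a smooth function of compact support on $V(\C)$ and let $0<\theta<1/4$. For square-free $\dd$ prime to $6$, define $r_\dd$ by
$$\sum_{f\in\mathcal A_u,\ \dd\mid D(f)}\Psi(f/Y)=\rho(\dd)\,\mu_uX\int\Psi+r_\dd.$$
Then $\sum_{N\dd\le X^{1/2-2\theta}}|r_\dd|\ll_{\Psi,\theta}X^{1-\theta}$.
\end{proposition}

\begin{proof}
We use the $\SL_2$-invariant pairing $[f,k]=f_0k_3-\frac13f_1k_2+\frac13f_2k_1-f_3k_0$. Let $\q\nmid6$. For $r\in\mathbb P^1(\F_q)$, let $W_r\subset V(\F_q)$ be the plane of forms vanishing at least twice at $r$. It is its own annihilator. A non-zero singular form has exactly one multiple root, so the characteristic function of $D=0$ is $\sum_r\mathbf 1_{W_r}-q\mathbf 1_{\{0\}}$. Hence, for a non-trivial additive character $\psi$ of $\F_q$,
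$$q^{-4}\sum_{D(f)=0}\psi([f,k])=q^{-2}\,|\{r:k\in W_r\}|-q^{-3}.$$
In absolute value this is $q^{-3}$ if $D(k)\ne0$. It is at most $q^{-2}$ if $k\neq 0$ is singular, and at most $2q^{-1}$ if $k=0$.

Fix integral representatives of the ideal classes. Given $\dd$, choose one of them, $\mathfrak c$, with $\mathfrak c\dd=(\beta)$. Apply Poisson summation modulo $m\dd$, using the characters $f\mapsto e\big(\mathrm{Tr}([f,\xi]/\sqrt{d_K})\big)$, where $e$ is the standard character of $\mathbb R/\Z$. The frequencies have the form $\xi=k/m\beta$ with $k\in V(\OO)$, and $k=0$ gives the main term. By the Chinese remainder theorem, the Fourier coefficient at $\xi$ is a product of local factors. We bound those at primes dividing $6\mathfrak c$ by $1$, and the others as above. Let $\mathfrak e_k$ be the content of $k$, and write $(\cdot,\cdot)$ for the greatest common divisor. For any $\delta>0$ we get
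$$r_\dd\ll\frac{X^{1+\delta}}{N\dd^{3}}\sum_{k\ne0}\Big|\widehat\Psi\Big(\frac{Yk}{m\beta}\Big)\Big|\,N(\dd,D(k))\,N(\dd,\mathfrak e_k).$$

Let $Q/2<N\dd\le Q\le X^{1/2}$. Then $|\beta|\asymp Q^{1/2}$. By the rapid decay of $\widehat\Psi$, we may restrict to $|k|\le H:=X^\delta Q^{1/2}/Y$ at a total cost of $O(1)$. We shall use that $\sum_{N\dd\le Q}N(\dd,\mathfrak n)\ll Q\,\tau(\mathfrak n)$ for $\mathfrak n\neq0$, where $\tau$ is the divisor function.

A non-zero ideal $\mathfrak e$ divides $\mathfrak e_k$ for $O(H^8/N\mathfrak e^4)$ of the $k$ with $0<|k|\le H$. So $\sum_kN\mathfrak e_k\ll H^8$. Therefore the $k$ with $D(k)\ne0$ contribute to $\sum_\dd|r_\dd|$ at most
$$X^{1+O(\delta)}Q^{-3}\cdot QH^8=X^{O(\delta)}Q^2.$$

A singular $k\ne0$ equals $\ell^2\ell'$ for linear forms $\ell,\ell'$ over $K$. Scale $\ell$ so that its content is one of the fixed representatives. By Gauss's lemma, $\ell'$ then has bounded denominators. Since $|\ell|^2|\ell'|\asymp|k|$, there are $\ll\sum_{\ell\ne0}(H/|\ell|^2)^4\ll H^4$ such $k$. They contribute at most
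$$X^{1+O(\delta)}Q^{-3}\cdot Q^2H^4=X^{1/2+O(\delta)}Q.$$
Now sum over dyadic $Q\le X^{1/2-2\theta}$ and take $\delta$ small.
\end{proof}

To deal with the cusps, put $a(t)=\diag(t^{-1},t)$ and $n(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. By reduction theory \cite{bo}, there are finitely many $\gamma_j\in\SL_2(K)$ and a compact set $\Omega$ such that
$$\SL_2(\C)=\bigcup_j\ \bigcup_{t=1,2,4,\dots}\Gamma\gamma_j\,a(t)\,\Omega.$$
Every form of non-zero discriminant is $\SL_2(\C)$-equivalent to a multiple of $f^*$. So each orbit in $B_u(X,\eta)$ contains a form
\begin{equation}\label{red}
\gamma_j\,a(t)\,\omega\cdot\lambda f^*,\qquad\omega\in\Omega,\quad\eta X<N(\lambda^4/c_u)\le X.
\end{equation}
We call the least possible $t$ the \emph{height} of the orbit.

\begin{lemma}\label{cusp}
Let $X$ be large in terms of $\eta$. The number of orbits of height $t$ in $B_u(X,\eta)$ is $O(t^{-4}X/\log X)$, uniformly in $t$.
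\end{lemma}

\begin{proof}
Fix $j$. Choose an integer $M\ge1$ such that $M\gamma_j^{-1}V(\OO)\subset V(\OO)$ and $\gamma_jn(M\OO)\gamma_j^{-1}\subset\Gamma$. For an orbit containing \eqref{red}, consider the forms
$$f=M\,n(x)a(t)\omega\cdot\lambda f^*=M\,a(t)n(x/t^2)\omega\cdot\lambda f^*,\qquad x\in M\OO,\quad|x|\le t^2.$$
There are $\gg t^4$ of them, and each determines the orbit. They are integral and irreducible, of discriminant $M^4c_u\pi$, and they satisfy
$$0<|f_0|\ll Yt^{-3},\quad f_1\ll Yt^{-1},\quad f_2\ll Yt,\quad f_3\ll Yt^3.$$
So it suffices to show that there are $O(X/\log X)$ such forms in all.

The first inequality forces $t^3\ll Y$, so there are $O(Y^4t^{-8})$ pairs $(f_0,f_1)$. Fix one. Modulo any $\q$, at least $q$ pairs $(f_2,f_3)$ give $D(f)=0$. This is clear if $f_0\equiv f_1\equiv0$. Otherwise each $r\in\F_q$ is a multiple root of $f(x,1)$ for one pair, and these pairs are distinct.

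Let $p\le Y^{1/2}$ be a rational prime, prime to $6M$, which splits in $K$. Neither prime above $p$ divides $D(f)$. So $(f_2,f_3)\in\OO^2\cong\Z^4$ avoids a proportion $\omega_p\ge1-(1-1/p)^2$ of the classes modulo $p$, and $\omega_p/(1-\omega_p)\ge2/p$. By the large sieve \cite{ga}, a cube of side $Y$ contains $O(Y^4/L)$ such pairs. Here $L=\sum_n\prod_{p\mid n}(2/p)$, the sum being over square-free $n\le Y^{1/2}$ composed of these primes. Half of all primes split, so $L\gg\log Y$. Finally, $O(t^8)$ cubes cover the range of $(f_2,f_3)$.
\end{proof}

\begin{proposition}\label{sieve}
For every $\eta$, we have $\displaystyle\limsup_{X\to\infty}\frac{|B_u(X,\eta)|}{P(X)}\le\frac43\Big(\frac2{m_u}\Big)^s$.
\end{proposition}

\begin{proof}
Fix $T$ large and $\theta$ small. By Lemma \ref{cusp}, only $O(T^{-4}P(X))$ orbits have height above $T$. The others meet $YC$, where $C$ is a compact subset of $\{0<N(D/c_u)\le1\}$ not depending on $X$.

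The group $\Gamma$ acts properly discontinuously on $\{D\ne0\}$. By a partition of unity, there is a smooth $\Psi\ge0$, with compact support in $\{0<N(D/c_u)<1+\theta\}$, such that $\sum_{\gamma\in\Gamma}\Psi(\gamma f)\le1$ for all $f$, with equality on $C$. Then $\int\Psi$ is at most the measure in Lemma \ref{volumes}(3) for $B=1+\theta$. Also, each of the remaining orbits contributes exactly $1$ to $\sum_f\Psi(f/Y)$.

Put $z=X^{1/4-\theta}$. For large $X$, the discriminants of these orbits have no prime factor $\q\nmid6$ with $q\le z$. We apply Selberg's sieve \cite[Theorem 7.1]{fi}, whose proof is the same for ideals. With Proposition \ref{level}, it bounds the number of these orbits by
$$\frac{\mu_uX\int\Psi}{G(z)}+O(X^{1-\theta/2}),\qquad G(z)=\sum_{N\dd\le z}\ \prod_{\q\mid\dd}\frac{\rho(\q)}{1-\rho(\q)},$$
where $\dd$ is square-free and prime to $6$. Comparing with $\zeta_K$ and using Lemma \ref{volumes}(1), we find
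$$G(z)\sim\kappa\log z\prod_{\q\mid6}(1-q^{-1})\prod_{\q\nmid6}(1-q^{-2})^{-1}.$$
Insert the values from Lemma \ref{volumes}(2) and (3). The Euler factors cancel against $\zeta_K(2)$, and the bound becomes
$$\big(1+\theta+o(1)\big)\frac{w}{24\,h\,m_u^s}\cdot\frac X{(\frac14-\theta)\log X}.$$
Divide by \eqref{PX}, then let $\theta\to0$ and $T\to\infty$.
\end{proof}

\section{The descent}\label{descent}
In this section $\pi$ is admissible, and $E/K$ is an elliptic curve with good reduction outside $\pi$. Let $\Delta$ be the discriminant of a Weierstrass equation of $E$, and put
$$F(x)=4x^3+b_2x^2+2b_4x+b_6,\qquad L_E=K[x]/(F).$$
The algebra $L_E$ and the square class of $\Delta$ do not depend on the equation. The discriminant of $F$ is $16\Delta$.

\subsection{Local Theory}
\subsubsection{\bf Primes not dividing $2$}

\begin{lemma}\label{odd}
The algebra $L_E$ is unramified outside $2\pi$, and $\Delta\in\{1,\varepsilon,\pi,\varepsilon\pi\}K^{*2}$.
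\end{lemma}

\begin{proof}
The first claim holds because $E[2]$ is unramified at odd primes of good reduction. At every prime of good reduction the valuation of $\Delta$ is divisible by $12$. So $(\Delta)=(\pi)^n\mathfrak a^{12}$ for some $n\in\Z$ and some fractional ideal $\mathfrak a$. The class of $\mathfrak a^3$ is killed by $4$, hence by $2$, because of (H2). Writing $\mathfrak a^6=(\beta)$, we get $\Delta\in\OO^*\pi^n\beta^2$.
\end{proof}

\subsubsection{\bf Primes dividing $2$}
Fix $v\mid2$ and an equation of $E$ over $\OO_v$ with unit discriminant. By Lemma \ref{odd}, we have $\Delta\in\{1,\varepsilon\}\OO_v^{*2}$. Recall that $b_2=a_1^2+4a_2$, $b_4=2a_4+a_1a_3$ and
\begin{equation}\label{Delta}
\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6.
\end{equation}
In particular, at least one of $b_2$ and $b_6$ is a unit.

\begin{lemma}\label{two}
The algebra $L_E\otimes K_v$ is not a field.
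\end{lemma}

\begin{proof}
Suppose that $F$ is irreducible over $K_v$, so that its roots have a common valuation $\nu$. Let $e=v(2)\in\{1,2\}$. Their product is $-b_6/4$, whence $3\nu=v(b_6)-2e\ge-2e$. Their sum is $-b_2/4$, whence $v(b_2)\ge\nu+2e>0$. So $b_6$ is a unit and $\nu=-2e/3$ is not an integer. The extension is thus totally and tamely ramified, and is generated by a cube root of a uniformizer. It follows that $\Delta\in-3K_v^{*2}$. But $K_v(\sqrt{-3})$ is the unramified quadratic extension of $K_v$, whereas $K_v(\sqrt\Delta)$ is either trivial or ramified.
\end{proof}

\begin{lemma}\label{1728}
We have $j(E)\ne1728$.
\end{lemma}

\begin{proof}
Suppose that $j(E)=1728$. Then $K(i)$ is the field of definition of the endomorphisms of $E$. Inertia at $v$ acts trivially on the $3$-adic Tate module, so $v$ is unramified in $K(i)$. This forces $d=1$, and so $K_v=\Q_2(i)$ and $v(2)=2$.

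From $v(j)=12$ we get $v(c_4)=4$. As $c_4=b_2^2-24b_4$, this gives $v(b_2)=2$ and then $v(a_1)=1$. Now $b_6=a_3^2+4a_6$ is a unit, so $v(b_4)=1$. By \eqref{Delta}, $v(\Delta/b_6^2-1)=3$. On the other hand, the square of a unit of $\Z_2[i]$ is $\equiv\pm1\pmod4$. So $\Delta/b_6^2$ is congruent to a power of $i$ modulo $4$, and $v(\Delta/b_6^2-1)$ is $1$, $2$ or at least $4$. This is a contradiction.
\end{proof}

\subsection{Bounds for the number of cubic fields}
\begin{defn}
For $\delta\in K^*$, let $\mathcal L(\delta,\pi)$ be the set of cubic field extensions $L/K$ which have discriminant in $\delta K^{*2}$, are unramified outside $2\pi$, and are such that $L\otimes K_v$ is not a field for any $v\mid2$.
\end{defn}

If $E(K)[2]=0$, then Lemmas \ref{odd} and \ref{two} show that $L_E\in\mathcal L(\delta,\pi)$ for some $\delta\in\{1,\varepsilon,\pi,\varepsilon\pi\}$.

\begin{proposition}\label{even}
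The sets $\mathcal L(1,\pi)$ and $\mathcal L(\varepsilon,\pi)$ are empty.
\end{proposition}

\begin{proof}
If $L$ lies in one of them, then $LK'/K'$ is a cyclic cubic extension. It is unramified outside $2\pi$, and the primes above $2$ split completely in it. The Hilbert symbol $(\varepsilon,\pi)$ is trivial at every place other than $\pi$, so it is trivial at $\pi$ too. Hence $\pi$ splits in $K'$, and the primes above it have norm $\equiv2\pmod3$. Such primes cannot ramify in a cyclic cubic extension. By class field theory, $3$ divides the order of $Cl_S(K')$, contrary to (H3).
\end{proof}

\begin{theorem}\label{fields}
For $u\in\{1,\varepsilon\}$, the admissible $\pi$ with $\mathcal L(u\pi,\pi)\ne\emptyset$ have upper density at most $\frac23(2/m_u)^s$ among all admissible $\pi$.
\end{theorem}

\begin{proof}
Let $L\in\mathcal L(u\pi,\pi)$. At $\pi$ the ramification is tame and the discriminant has odd valuation, so that valuation is $1$. For $v\mid2$ we have $L\otimes K_v\cong R_{u,v}\otimes K_v$. Let $R\subset L$ be the order which is maximal at the odd primes and corresponds to $R_{u,v}$ at each $v$. Its discriminant ideal is $(c_u\pi)$.

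Write $R/\OO=\OO e_1\oplus\mathfrak be_2$ with $\mathfrak b$ a fractional ideal. The discriminant of $1,e_1,e_2$ equals $c_u\pi y^2$ for some $y\in K^*$. So the discriminant ideal of $R$ is $(c_u\pi y^2)\mathfrak b^2$, and hence $\mathfrak b=(y^{-1})$. By Proposition \ref{DF}, the two bases $(e_1,\pm y^{-1}e_2)$ give two irreducible forms in $\mathcal A_u$ of discriminant exactly $c_u\pi$. They differ by a matrix of determinant $-1$, and $\mathrm{Aut}_\OO(R)$ is trivial. So they are not $\Gamma$-equivalent.

The number of such $\pi$ with $N\pi\le X$ is therefore at most $P(\eta X)+\frac12|B_u(X,\eta)|$. Apply Proposition \ref{sieve} and let $\eta\to0$.
\end{proof}

\section{Applications}\label{appl}
We first dispose of the curves to which Theorem \ref{fields} does not apply. The main theorem follows in \S\ref{onebad}, and \S\ref{infinite} concerns its hypotheses.

\subsection{Curves with a point of order $2$}
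Families of such curves with one bad prime appear in \cite{se1,cp}. We only need to know that they are rare. Two known results will be used.
\begin{itemize}
\item[(a)] If an elliptic curve over $\Q(\sqrt{-d})$ has good reduction everywhere and a rational point of order $2$, then $65\mid d$ (Setzer \cite{se2}).
\item[(b)] Let $G\in\OO[z]$ have degree at least $2$ and no multiple root, and let $0\ne b\in\OO$. Then $G(z)=by^n$ has only finitely many solutions with $z,y\in\OO$, $n\ge3$ and $y$ neither zero nor a root of unity (B\'erczes--Evertse--Gy\H ory \cite[\S2]{beg}).
\end{itemize}

\begin{proposition}\label{torsion}
There are $O(X^{1/2})$ admissible $\pi$ with $N\pi\le X$ for which some $E/K$ with $E(K)[2]\ne0$ has good reduction outside $\pi$.
\end{proposition}

\begin{proof}
Write $E:y^2=x^3+ax^2+bx$ and put $t=16(a^2-4b)/b$. Then
$$j(E)=(t+16)^3/t,\qquad\Delta=b^3t,\qquad t+64=16a^2/b.$$
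By Lemma \ref{1728}, $a\ne0$. So $t(t+64)\in\Delta K^{*2}$. As $j(E)$ is integral outside $\pi$, so are $t$ and $2^{12}/t$. The $2$-isogenous curve has parameter $2^{12}/t$. Passing to it if necessary, we get $t=c\pi^n$ with $n\ge0$, where $c$ is one of the finitely many divisors of $2^{12}$ in $\OO$.

Suppose that $n=0$. Then $E$ is a quadratic twist of one of the finitely many curves $y^2=x^3+x^2+16x/(c+64)$. Discard the finitely many $\pi$ at which one of these has bad reduction. Then either $E$ or its twist by $\pi$ has good reduction at $\pi$. Since $K(\sqrt\pi)/K$ is unramified outside $\pi$, that curve has good reduction everywhere. This contradicts (a) and (H1).

Suppose that $n\ge1$. Then $t+64$ is prime to $\pi$, so Lemma \ref{odd} gives $c(t+64)=uz^2$ with $u\in\{1,\varepsilon\}$ and $z\in\OO$. That is,
$$uz^2-64c=c^2\pi^n.$$
For $n=1$ we have $N(z)\ll X^{1/2}$, which leaves $O(X^{1/2})$ values of $\pi$. For $n=2$, the element $c\pi+z\sqrt u$ divides $64c$ in the ring of integers of $K(\sqrt u)$. That ring has unit rank at most $1$, which leaves $O(\log X)$ values. By (b), all $n\ge3$ together give finitely many values.
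\end{proof}

\subsection{Curves with one bad prime}\label{onebad}
\begin{theorem}\label{main}
Let $K$ be suitable. The admissible $\pi$ for which no elliptic curve over $K$ has good reduction outside $\pi$ have lower density, among all admissible $\pi$, at least
$$\begin{cases}1/9,&\text{if $2$ ramifies in $K$},\\7/27,&\text{if $2$ splits in $K$}.\end{cases}$$
The ideals they generate have lower density at least $\frac1{72h}$, respectively $\frac7{432h}$, among all primes of $K$.
\end{theorem}

\begin{proof}
Suppose that $E$ has good reduction outside $\pi$. By Proposition \ref{torsion}, after removing a set of $\pi$ of density $0$ we may assume that $E(K)[2]=0$. By Proposition \ref{even}, $L_E$ then lies in $\mathcal L(\pi,\pi)$ or $\mathcal L(\varepsilon\pi,\pi)$. By Theorem \ref{fields}, this confines $\pi$ to a set of upper density at most $\frac23(3^{-s}+1)$. This number is $8/9$ for $s=1$ and $20/27$ for $s=2$. The last claim follows on multiplying by $1/(2^{s+2}h)$.
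\end{proof}

\subsection{Infinitely many suitable fields}\label{infinite}
The field $K'$ is biquadratic. So the $3$-part of $Cl_S(K')$ is the product of the $3$-parts of $Cl_S(F)$ over its three quadratic subfields $F$. For $d\ne1$ these are $\Q(i)$, $K$ and $\Q(\sqrt d)$.

\begin{proposition}\label{many}
For large $X$, at least $X/(20\log X)$ integers $d\le X$ with $d\equiv7\pmod8$ give suitable fields $\Q(\sqrt{-d})$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of $d\equiv7\pmod8$ in $(X^{1/4},X]$ such that either $d$ is prime, or $d=p_1p_2$ with primes $X^{1/4}<p_1<p_2$ and $\big(\frac{p_1}{p_2}\big)=-1$. These $d$ satisfy (H1). They satisfy (H2) as well, since $4\nmid h$ by genus theory and R\'edei's criterion.

Without the condition on the symbol, the number of products $p_1p_2$ is asymptotic to
$$\frac X{4\log X}\int_{1/4}^{1/2}\frac{dx}{x(1-x)}=\frac{X\log3}{4\log X}.$$
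The symbol is $-1$ for half of them. To see this, cut the range of $p_1$ into intervals of ratio $1+(\log X)^{-2}$. Then use that a bilinear form in the Jacobi symbol, with bounded coefficients and lengths $M_1\le M_2$, is $O_\theta((M_1M_2)^{1+\theta}M_1^{-1/2})$ \cite[Corollary 4]{hb}. Thus
$$|\mathcal D|\sim\Big(\frac14+\frac{\log3}8\Big)\frac X{\log X},\qquad\frac14+\frac{\log3}8>0.387.$$

Suppose that (H3) fails for $d\in\mathcal D$. By class field theory, there is then a cubic field over $\Q$ of one of two kinds. Either it has discriminant $-d$ and completion $\Q_2^3$ at $2$, or it has discriminant $4d$ and completion $\Q_2\times\Q_2(i)$.

We count these fields by \cite[Theorems 1.3 and 1.4]{btt}. Fix an \'etale cubic $\Q_2$-algebra $A$ and let $r$ be odd and square-free. Consider the cubic fields with completion $A$, with no totally ramified odd prime, and with discriminant divisible by $r$ and satisfying $0<\pm\mathrm{Disc}<Z$. Their number is
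$$\frac{C^\pm C(A)\,Z}{12\zeta(3)}\prod_{p>2}\frac{p^2+p}{p^2+p+1}\prod_{p\mid r}\frac1{p+1}+E_r,\qquad\sum_{r\le R}|E_r|\ll_\theta Z^\theta\big(Z^{5/6}+(ZR)^{2/3}\big)$$
for $R\le Z$. Here $C^+=1$, $C^-=3$, $C(\Q_2^3)=2/21$ and $C(\Q_2\times\Q_2(i))=1/14$.

Apply Selberg's sieve with $z=X^{1/4-\theta}$. The number of these fields whose discriminant has no odd prime factor up to $z$ is at most
$$(1+o(1))\frac{C^\pm C(A)\,Z}{12\zeta(3)}\cdot\frac2{\log z}\prod_{p>2}(1-p^{-3})^{-1}=(1+o(1))\frac{7\,C^\pm C(A)\,Z}{48\log z}.$$
Take $Z=X$ for the first kind and $Z=4X$ for the second. In both cases the bound is $(1+o(1))X/(24\log z)$. Letting $\theta\to0$, we see that (H3) fails for at most $(\frac13+o(1))X/\log X$ elements of $\mathcal D$. Finally, $0.387-\frac13>\frac1{20}$.
\end{proof}

\section*{Tables}
Table \ref{tab} lists some suitable fields, with the lower density among all primes given by Theorem \ref{main}. Here $h^+$ is the class number of the real quadratic subfield of $K'$. For $d=23$ and $d=31$, the primes above $2$ are not principal, so $Cl_S(K)$ is trivial and (H3) holds although $3\mid h$.

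\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$d$ & $2$ in $K$ & $h$ & $h^+$ & lower density at least\\
\hline\hline
$1$ & ramified & $1$ & $1$ & $1/72$\\ \hline
$2$ & ramified & $1$ & $1$ & $1/72$\\ \hline
$7$ & split & $1$ & $1$ & $7/432$\\ \hline
$10$ & ramified & $2$ & $2$ & $1/144$\\ \hline
$22$ & ramified & $2$ & $1$ & $1/144$\\ \hline
$23$ & split & $3$ & $1$ & $7/1296$\\ \hline
$31$ & split & $3$ & $1$ & $7/1296$\\ \hline
$47$ & split & $5$ & $1$ & $7/2160$\\ \hline
\end{tabular}
\medskip
\caption{Primes $\p$ of $\Q(\sqrt{-d})$ outside which no elliptic curve has good reduction}
\label{tab}
\end{table}

\end{document}
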